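\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{I_d}
\newcommand{\D}{\mathcal D}

\title[A short proof of entropy decay for BPS]
      {A short proof of entropy decay\\ for the bouncy particle sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lu and Luo on the bouncy particle sampler: for a smooth, strongly log-concave target and a bounded initial density, relative entropy decays exponentially up to a prescribed additive error. The hypotheses and the dependence of the rate on all parameters are unchanged. The proof estimates the entropy lost between two consecutive refreshments, using one fixed Brenier map and time reversal. It needs no modified entropy, no Wasserstein acceleration inequality, and no regularization.
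\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We reprove the entropy decay estimate of Lu and Luo~\cite[Theorem~1.1]{LuLuoEntropy} for the bouncy particle sampler (BPS). Their proof differentiates in time a functional built from the Brenier map of the evolving position law. The proof given here follows the process from one refreshment to the next and keeps the transport map fixed meanwhile. From optimal transport it takes only the classical theorems of Brenier and McCann and Talagrand's inequality.

Let \(d\ge1\), and let \(U\in C^2(\mathbb R^d)\) satisfy
\[
 m\Id\preceq\nabla^2U\preceq L\Id,\qquad 0<m\le L<\infty,\qquad \min U=U(0)=0.
\]
Put \(\kappa=L/m\), and define the probability measures
\[
 \pi_x(\dd x)=Z^{-1}e^{-U(x)}\dd x,\qquad \varphi_d=N(0,\Id),\qquad \pi=\pi_x\otimes\varphi_d.
\]
Let \(n=\nabla U/|\nabla U|\), with \(n(0)\) an arbitrary unit vector, and let \(R_xv=v-2(v\cdot n)n\). With \(\Pi_v\) denoting integration in \(v\) against \(\varphi_d\), BPS with refreshment rate \(\gamma>0\) is the Markov process generated by
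\[
 \mathcal Lh=v\cdot\nabla_xh+(v\cdot\nabla U)_+[h(x,R_xv)-h(x,v)]+\gamma(\Pi_vh-h).
\]
Its law at time \(t\) is written \(g_t\pi\), and \(\Ent(g)=\int g\log g\dd\pi\).

\begin{theorem}[Entropy decay; Lu and Luo]\label{thm:main}
There is a universal constant \(c>0\) with the following property. If \(g_0\) is a probability density relative to \(\pi\) and \(g_0\le M\), then for all \(\gamma>0\), \(0<\delta\le1/2\), and \(t\ge0\),
\begin{equation}\label{eq:main}
 \Ent(g_t)\le2\exp\!\left[-\frac{c\gamma t}{d+\log M+\log(1/\delta)+\gamma^2/m}\right]\Ent(g_0)+\delta.
\end{equation}
\end{theorem}

The proof gives \(c=1/30000\), with no attempt at optimization. The cold-start bounds of~\cite[Corollaries~1.2 and~1.3]{LuLuoEntropy} follow from the theorem as they do in that paper.

\begin{corollary}[Cold start and query complexity]\label{cor:cold}
Start BPS from \(N(0,L^{-1}\Id)\otimes\varphi_d\), and let \(0<\delta\le1/2\). For a suitable \(\gamma\), we have \(\Ent(g_{t_*})\le\delta\) at a deterministic time
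\[
 t_*\le\frac C{\sqrt m}\sqrt{d\log(e\kappa)+\log(1/\delta)}\,
 \log\frac{4(1+d\log\kappa)}{\delta},
\]
where \(C\) is universal. Exact simulation up to \(t_*\) by windowed thinning uses at most \(5\sqrt{Ld}\,t_*=\widetilde O(d\sqrt\kappa)\) gradient queries in expectation.
\end{corollary}

Call the motion between two refreshments a \emph{flight}. The proof of Theorem~\ref{thm:main} rests on two observations. First, a flight has exponential duration, so its expected occupation measure is a multiple of its terminal law. One Brenier map \(T\), from the terminal position law to \(\pi_x\), therefore serves for the whole flight. Following \(v\cdot(x-T(x))\) along the path bounds the entropy of the terminal position by a multiple of the mean entropy loss, plus a small error. No smoothness of \(T\) is needed, because the path is piecewise straight and \(T\) is monotone along lines. Second, reversing a flight about its midpoint shows that the initial and terminal position laws are close unless the entropy loss is large. Together these facts say that, on average, each flight removes a fixed fraction of the entropy in excess of \(\delta\). It then remains to count flights.

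\subsection{Related works}
BPS is due to Peters and de With~\cite{PetersDeWith} and Bouchard-C\^ot\'e, Vollmer, and Doucet~\cite{BVD}. Quantitative \(L^2\) rates were obtained in~\cite{ADNR,LuWang}. Monmarch\'e and Wang~\cite{MonmarcheWang} ruled out a multiplicative entropy contraction that is uniform in the initial law, even for Gaussian targets.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one~\cite{LuLuoEntropy}. It adds Lu's Wasserstein entropy current~\cite{Lu} to the entropy, and differentiates it with the acceleration inequality of Li and Lu~\cite[Lemma~2.7]{LiLu}. This requires moment equations, an integration by parts in \(BV\), a mollification with a commutator estimate, and stability of Brenier maps. None of these steps occurs below. The later treatment of the current for underdamped Langevin dynamics in~\cite{LiLuHWI} also uses the acceleration inequality and smooth approximation. Lu and Luo~\cite{LuLuoRenyi} have since proved R\'enyi decay for BPS by an \(L^2\) method. In that rate the dimension is multiplied by the initial divergence or by \(\kappa\), so it does not yield~\eqref{eq:main}.

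Several ingredients of our proof are borrowed, although we prove them again where they are used. The function \(v\cdot(x-T(x))\) is the integrand of Lu's current, and the Gaussian bound~\eqref{eq:stress} comes from~\cite{Lu}. From~\cite{LuLuoEntropy} we take the one-sided moment \(B\) and its Gaussian exponential moment, the idea of absorbing the bounce term by convexity of \(U\) and slack in the log-determinant, and the tail bound for \(U\). Lemma~\ref{lem:pointwise} shortens that absorption by truncating \(B\). Testing against a Brenier map and dropping the singular part of its derivative is familiar from the work of Cordero-Erausquin~\cite{Cordero} and Serre~\cite{Serre}. Entropy has been estimated one flight at a time for randomized Hamiltonian Monte Carlo by Mitra, Srinivasan, Wang, and Wibisono~\cite{MSWW}; see also Bou-Rabee~\cite{BouRabee}. Bounding the entropy loss of a Markov step from below by a quadratic form in \(\sqrt f\) goes back to Miclo~\cite{Miclo}. Our contribution is to combine a fixed transport map with the midpoint comparison, so that the map is never differentiated in time.

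\subsection*{Organization}
Section~\ref{sec:prelim} lists the standard facts we use and proves the reversal symmetry of flights. Section~\ref{sec:flight} estimates the entropy lost in one flight. Section~\ref{sec:decay} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:cold}.

\subsection*{AI Usage}
The argument and the text of this note were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

We regard a density relative to \(\pi_x\) also as a density relative to \(\pi\). The chain rule for relative entropy reads
\[
 \Ent(g)=\Ent(\Pi_vg)+\Ent_v(g),\qquad \Ent_v(g):=\KL\bigl(g\pi\,\|\,(\Pi_vg)\pi\bigr).
\]
Both \(\Ent\) and \(\Ent_v\) are convex in \(g\), by joint convexity of \(\KL\). A Markov kernel that preserves \(\pi\) does not increase \(\Ent\) and preserves the bound \(g\le M\). For probability densities \(p,q\) with respect to a common measure, we use entropy duality and the comparison with the Hellinger and \(\chi^2\) divergences:
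\begin{gather}
 \int hp\le\KL(p\|q)+\log\int e^hq,\label{eq:duality}\\
 \int(\sqrt p-\sqrt q)^2\le\KL(p\|q)\le\int\frac{(p-q)^2}{q}.\label{eq:divergences}
\end{gather}

Next, let \(\rho\) be a bounded probability density relative to \(\pi_x\) that is positive almost everywhere. By Brenier's theorem~\cite{Brenier}, the optimal map for the quadratic cost from \(\rho\pi_x\) to \(\pi_x\) is \(T=\nabla\psi\) with \(\psi\) convex. The function \(\psi\) is finite almost everywhere, hence everywhere. By Alexandrov's theorem it has a second-order Taylor expansion, with Hessian \(J\succeq0\), at each point outside a Lebesgue-null Borel set \(\mathcal N\). By McCann's change-of-variables theorem~\cite[Theorem~4.4]{McCann}, almost everywhere \(J\succ0\) and
\begin{equation}\label{eq:MA}
 \log\rho=U-U\circ T+\log\det J.
\end{equation}
Write \(\xi(x)=x-T(x)\). Since \(U\) is \(m\)-strongly convex, Talagrand's inequality~\cite{OttoVillani} gives
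\begin{equation}\label{eq:talagrand}
 \int|\xi|^2\rho\dd\pi_x\le\frac2m\Ent(\rho).
\end{equation}

Finally, let \((X_s,V_s)_{s\ge0}\) be the \emph{flight process}, that is, BPS without refreshment. Its speed is constant, so it bounces finitely often in bounded time. We write \(\PP\) and \(\E\) for its law and expectation when \((X_0,V_0)\sim\pi\). The following symmetry is well known; see, for example,~\cite{AndrieuLivingstone}.

\begin{lemma}[Time reversal]\label{lem:reversal}
The flight process preserves \(\pi\). Under \(\PP\), the paths \((X_u)_{0\le u\le s}\) and \((X_{s-u})_{0\le u\le s}\) have the same law for every \(s>0\).
\end{lemma}

\begin{proof}
A path on \([0,s]\) with \(j\) bounces is determined by \((x_0,v_0)\) and the bounce times \(t_1<\dots<t_j\). In these coordinates its Lebesgue density is a constant multiple of
\[
 \exp\!\left(-\frac{|v_0|^2}2-U(x_0)-\int_0^s(v_u\cdot\nabla U(x_u))_+\dd u\right)
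 \prod_{i=1}^j(v_{t_i-}\cdot\nabla U(x_{t_i}))_+.
\]
The reversed path has coordinates \((x_s,-v_s)\) and \(s-t_j<\dots<s-t_1\). This change of coordinates preserves Lebesgue measure, since for fixed bounce times it is composed of shears \((x,v)\mapsto(x+uv,v)\) and orthogonal maps of \(v\). It also preserves the density, because \(|v_s|=|v_0|\), \(-v_{t_i}\cdot\nabla U(x_{t_i})=v_{t_i-}\cdot\nabla U(x_{t_i})\), and
\[
 U(x_s)+\int_0^s(-v_u\cdot\nabla U(x_u))_+\dd u=U(x_0)+\int_0^s(v_u\cdot\nabla U(x_u))_+\dd u.
\]
Thus reversal preserves \(\PP\). In particular \((X_s,-V_s)\sim\pi\), and so \((X_s,V_s)\sim\pi\).
\end{proof}

\section{Entropy loss in one flight}\label{sec:flight}

Fix \(M\ge1\), \(\gamma>0\), and \(0<\delta\le1/2\), and set
\[
 r=16\bigl[d+\log M+\log(1/\delta)\bigr],\qquad A=416r+16\gamma^2/m.
\]
Let \(f\le M\) be a probability density relative to \(\pi_x\). A flight started from \(f\pi_x\otimes\varphi_d\) has law \(\PP_f=f(X_0)\PP\), with expectation \(\E_f\). Let \(K_sf\) be the density of \(X_s\) under \(\PP_f\), relative to \(\pi_x\). The entropy lost in a flight of duration \(s\) followed by a refreshment, and its mean over an exponential duration, are
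\[
 D_s=\Ent(f)-\Ent(K_sf)\ge0,\qquad \D(f)=\int_0^\infty\gamma e^{-\gamma s}D_s\dd s.
\]

\begin{proposition}[One-flight inequality]\label{prop:flight}
Every probability density \(f\le M\) relative to \(\pi_x\) satisfies
\[
 \Ent(f)\le A\,\D(f)+\delta.
\]
\end{proposition}

Let \(\tau\) be an exponential time of rate \(\gamma\), independent of the flight. For the rest of this section, \(g\) is the density of \((X_\tau,V_\tau)\) under \(\PP_f\) relative to \(\pi\), and \(\rho=\Pi_vg\). Both are at most \(M\). The density of \((X_s,V_s)\) has entropy at most \(\Ent(f)\) and position marginal \(K_sf\), so its velocity entropy \(\Ent_v\) is at most \(D_s\). Averaging over \(s\) and using convexity, we get
\begin{equation}\label{eq:velocity}
 \Ent_v(g)\le\D(f).
\end{equation}
Subsection~\ref{subsec:ends} bounds \(\Ent(f)\) in terms of \(\Ent(\rho)\), and Subsection~\ref{subsec:transport} bounds \(\Ent(\rho)\) in terms of \(\Ent_v(g)\). Both use the inequality
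\begin{equation}\label{eq:scalar}
 a\log^2a\le r\phi(a)\quad(0\le a\le M),\qquad\text{where }\phi(a)=a\log a-a+1.
\end{equation}
It holds because \(r\phi(a)-a\log^2a\) vanishes at \(a=1\), and its derivative \((r-2-\log a)\log a\) has the sign of \(a-1\) on \((0,M]\). Note that \(\Ent(f)=\int\phi(f)\dd\pi_x\), and likewise for \(\rho\).

\subsection{Comparison of the two ends of a flight}\label{subsec:ends}

\begin{lemma}[Midpoint comparison]\label{lem:ends}
We have \(\Ent(f)\le2\Ent(\rho)+16r\,\D(f)\).
\end{lemma}

\begin{proof}
The random variables \(f(X_0)\) and \(K_sf(X_s)=\E[f(X_0)\mid X_s]\) are probability densities relative to \(\PP\). By~\eqref{eq:divergences},
\[
 \E\Bigl(\sqrt{f(X_0)}-\sqrt{K_sf(X_s)}\Bigr)^2
 \le\E\Bigl[f(X_0)\log\frac{f(X_0)}{K_sf(X_s)}\Bigr]=D_s.
\]
By Lemma~\ref{lem:reversal} on \([0,2s]\), the left side is unchanged when \(X_0\) is replaced by \(X_{2s}\). The triangle inequality then gives
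\[
 \E\Bigl(\sqrt{f(X_0)}-\sqrt{f(X_{2s})}\Bigr)^2\le4D_s.
\]
Now \(\rho(X_\tau)=\E[f(X_0)\mid X_\tau]\), and \((\sqrt a-\sqrt b)^2\) is convex in \(a\). Conditional Jensen's inequality yields
\[
 \int(\sqrt\rho-\sqrt f)^2\dd\pi_x
 \le\E\Bigl(\sqrt{f(X_0)}-\sqrt{f(X_\tau)}\Bigr)^2
 \le4\int_0^\infty\gamma e^{-\gamma s}D_{s/2}\dd s\le8\D(f).
\]
The squared derivative of \(u\mapsto\sqrt{\phi(u^2)}\) is \(u^2\log^2(u^2)/\phi(u^2)\) for \(u\ne0,1\). By~\eqref{eq:scalar}, this function is \(\sqrt r\)-Lipschitz on \([0,\sqrt M]\). Hence \(\phi(f)\le2\phi(\rho)+2r(\sqrt\rho-\sqrt f)^2\), and integration finishes the proof.
\end{proof}

\subsection{Control of the terminal entropy}\label{subsec:transport}

Given \((X_0,V_0,\tau)\), there is a positive probability of no bounce before \(\tau\), in which case \(X_\tau=X_0+\tau V_0\). Since \(V_0\) is Gaussian and independent of \((X_0,\tau)\), it follows that \(\rho>0\) almost everywhere. Let \(\psi,T,J,\xi,\mathcal N\) be the objects attached to \(\rho\) in Section~\ref{sec:prelim}. Let \(\nu_x=\rho(x)^{-1}g(x,\cdot)\varphi_d\) be the law of \(V_\tau\) given \(X_\tau=x\), and define
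\begin{gather*}
 k(x)=\KL(\nu_x\|\varphi_d),\qquad B(x)=\int2(v\cdot n)_+^2\dd\nu_x(v),\\
 G(x)=\int v\cdot(J-\Id)v\dd\nu_x(v)+B\,\nabla U\cdot\xi.
\end{gather*}
Thus \(\int k\rho\dd\pi_x=\Ent_v(g)\). We bound \(G\) from above in the mean and from below pointwise.

\begin{lemma}[Balance along a flight]\label{lem:balance}
The function \(G\) belongs to \(L^1(\rho\pi_x)\), and
\[
 \int G\rho\dd\pi_x\le-\gamma\int(v\cdot\xi)\,g\dd\pi\le\frac{4\gamma^2}m\Ent_v(g)+\frac14\Ent(\rho).
\]
\end{lemma}

\begin{proof}
The time \(\tau\) is exponential and bounces occur with intensity \((v\cdot\nabla U)_+\). Hence, for every Borel function \(h\ge0\),
\begin{equation}\label{eq:occupation}
 \begin{aligned}
 \gamma\,\E_f\int_0^\tau h(X_s,V_s)\dd s&=\int hg\dd\pi,\\
 \gamma\,\E_f\sum_{\text{bounces }s\le\tau}h(X_s,V_{s-})&=\int(v\cdot\nabla U)_+\,hg\dd\pi.
 \end{aligned}
\end{equation}
In particular, almost surely \(X_s\notin\mathcal N\) at every bounce time \(s\le\tau\) and for almost every \(s\le\tau\). The same holds at \(s=0\) and \(s=\tau\), where the position has a density.

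Consider a straight piece of the path, with velocity \(v\), between two consecutive times \(a<b\) among \(0\), \(\tau\), and the bounce times. The function \(s\mapsto\psi(X_s)\) is convex there. Its derivative is nondecreasing, so the increment of that derivative is at least the integral of the almost everywhere second derivative. By the Taylor expansion of \(\psi\) off \(\mathcal N\), this says
\[
 v\cdot T(X_b)-v\cdot T(X_a)\ge\int_a^bv\cdot J(X_s)v\dd s.
\]
At a bounce, \(v\cdot\xi\) changes by \(-2(v\cdot n)(n\cdot\xi)\). Summing over pieces and bounces gives
\begin{equation}\label{eq:pathwise}
 \begin{aligned}
 V_\tau\cdot\xi(X_\tau)&+\int_0^\tau V_s\cdot(J(X_s)-\Id)V_s\dd s\\
 &+\sum_{\text{bounces }s\le\tau}2\bigl(V_{s-}\cdot n(X_s)\bigr)(n\cdot\xi)(X_s)\le V_0\cdot\xi(X_0).
 \end{aligned}
\end{equation}

We have \(g\le M\), \(|\nabla U(x)|\le L|x|\), and \(\xi\in L^2(g\pi)\) by~\eqref{eq:talagrand}. By~\eqref{eq:occupation} and Cauchy--Schwarz, every term on the left of~\eqref{eq:pathwise} is therefore integrable, except possibly the nonnegative term containing \(J\). So \(V_0\cdot\xi(X_0)\) has an integrable negative part. Its law is symmetric, because \(V_0\) is a centered Gaussian independent of \(X_0\). It is thus integrable with mean zero, and the term containing \(J\) is integrable too. Taking expectations in~\eqref{eq:pathwise} and using~\eqref{eq:occupation} proves the integrability of \(G\) and the first inequality.

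For the second, apply~\eqref{eq:duality} to \(\nu_x\) and \(\varphi_d\) with \(h=-\frac m{4\gamma}v\cdot\xi\). This gives
\[
 -\gamma\int v\cdot\xi\dd\nu_x\le\frac{4\gamma^2}mk+\frac m8|\xi|^2.
\]
Integrate against \(\rho\pi_x\) and use~\eqref{eq:talagrand}.
\end{proof}

\begin{lemma}[Pointwise estimate]\label{lem:pointwise}
Almost everywhere,
\begin{equation}\label{eq:pointwise}
 \log\rho\le G+100rk+\frac{\log^2\rho}{4r}+B\,(U\circ T-r)_+.
\end{equation}
\end{lemma}

\begin{proof}
Fix \(x\) where~\eqref{eq:MA} holds, and put \(\beta=\min\{B,2\}\in[0,2]\). The function
\[
 w(z)=\int e^{2z(v\cdot n)_+^2}\dd\varphi_d=\tfrac12\bigl[1+(1-4z)^{-1/2}\bigr]
\]
has \(w(0)=w'(0)=1\) and \(w''(z)=6(1-4z)^{-5/2}\le16\) for \(z\le1/16\). In this range \(\log w(z)\le z+8z^2\), so~\eqref{eq:duality} gives \(z(B-1)\le k+8z^2\). Take \(z=(\beta-1)/16\). Since \((\beta-1)(B-1)=(\beta-1)^2+(B-\beta)\), we obtain
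\begin{equation}\label{eq:B}
 (\beta-1)^2+2(B-\beta)\le32k.
\end{equation}

Next, \eqref{eq:duality} with \(h=v\cdot(\Id-J)v/4\) and a Gaussian integral give
\begin{equation}\label{eq:stress}
 \int v\cdot(J-\Id)v\dd\nu_x\ge2\log\det\frac{\Id+J}2-4k.
\end{equation}
Each eigenvalue \(\lambda>0\) of \(J\) satisfies
\[
 2\log\frac{1+\lambda}2\ge\beta\log\lambda-2(\beta-1)^2.
\]
This is~\eqref{eq:duality} and the upper bound in~\eqref{eq:divergences} on a two-point space, with \(p=(\beta/2,1-\beta/2)\), \(q=(1/2,1/2)\), and \(h=(\log\lambda,0)\). Also, \(U\) is convex and nonnegative, so
\[
 B\,\nabla U\cdot\xi\ge B(U-U\circ T)\ge\beta(U-U\circ T)-(B-\beta)\,U\circ T.
\]
In these bounds \(\log\det J\) and \(U-U\circ T\) carry the same coefficient \(\beta\). Adding them and using~\eqref{eq:MA}, we find
\[
 G\ge\beta\log\rho-4k-2d(\beta-1)^2-(B-\beta)\,U\circ T.
\]
Finally,
\[
 (1-\beta)\log\rho\le r(\beta-1)^2+\frac{\log^2\rho}{4r},\qquad
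 (B-\beta)\,U\circ T\le r(B-\beta)+B\,(U\circ T-r)_+.
\]
Since \(r\ge d\), inequality~\eqref{eq:B} bounds \(4k+(2d+r)(\beta-1)^2+r(B-\beta)\) by \(100rk\). This proves~\eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flight}]
We integrate~\eqref{eq:pointwise} against \(\rho\pi_x\), starting with its last term. Jensen's inequality and \(g\le M\) give
\[
 \int B^2\rho\dd\pi_x\le M\int4(v\cdot n)_+^4\dd\pi=6M.
\]
Convexity gives \(U(x)/2\ge U(x/2)\), so \(\int e^{U/2}\dd\pi_x\le Z^{-1}\int e^{-U(x/2)}\dd x=2^d\). The map \(T\) pushes \(\rho\pi_x\) to \(\pi_x\), and \(y_+^2\le8e^{y/2}\) for real \(y\). By Cauchy--Schwarz and the choice of \(r\),
\[
 \left(\int B\,(U\circ T-r)_+\,\rho\dd\pi_x\right)^2
 \le48M\,2^de^{-r/2}\le48(2e^{-8})^d\delta^2\le\frac{\delta^2}{16}.
\]
By~\eqref{eq:scalar}, the term \((\log^2\rho)/(4r)\) contributes at most \(\frac14\Ent(\rho)\). With Lemma~\ref{lem:balance} we arrive at
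\[
 \Ent(\rho)\le\Bigl(100r+\frac{4\gamma^2}m\Bigr)\Ent_v(g)+\frac12\Ent(\rho)+\frac\delta4.
\]
By~\eqref{eq:velocity}, this implies \(2\Ent(\rho)\le(400r+16\gamma^2/m)\D(f)+\delta\). Lemma~\ref{lem:ends} completes the proof.
\end{proof}

\section{Entropy decay and query complexity}\label{sec:decay}

We now condition on the refreshment clock and iterate Proposition~\ref{prop:flight}. In this section, \(\PP\) and \(\E\) refer to that clock.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\sigma_1<\sigma_2<\cdots\) be the refreshment times. They form a Poisson process of rate \(\gamma\), independent of the initial state; let \(N_t\) be the number of them in \([0,t]\). Given these times, the state just after the \(i\)th refreshment has a density \(f_i\le M\) relative to \(\pi\). It is a function of position alone, is determined by \(\sigma_1,\dots,\sigma_i\), and satisfies \(f_{i+1}=K_{\sigma_{i+1}-\sigma_i}f_i\).

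Put \(H_0=\Ent(g_0)\) and \(H_i=\Ent(f_i)\) for \(i\ge1\). Flights and refreshments preserve \(\pi\). Hence \(H_i\) is nonincreasing in \(i\), and the conditional law at time \(t\) has entropy at most \(H_{N_t}\). By convexity, for every integer \(j\ge0\),
\begin{equation}\label{eq:clock}
 \Ent(g_t)\le\E H_{N_t}\le\E H_{j+1}+\PP(N_t\le j)\,H_0.
\end{equation}
The gap \(\sigma_{i+1}-\sigma_i\) is exponential and independent of \(f_i\). For \(i\ge1\), Proposition~\ref{prop:flight} therefore gives
\[
 \E H_{i+1}-\delta=\E\bigl[H_i-\D(f_i)\bigr]-\delta\le(1-1/A)(\E H_i-\delta),
\]
so that \(\E H_{j+1}\le e^{-j/A}H_0+\delta\).

If \(\gamma t\ge2\), take \(j=\lfloor\gamma t/2\rfloor\ge\gamma t/4\). Markov's inequality gives
\[
 \PP(N_t\le j)\le2^j\,\E\,2^{-N_t}=2^je^{-\gamma t/2}\le e^{-\gamma t/8}.
\]
Since \(A\ge2\), inequality~\eqref{eq:clock} becomes
\[
 \Ent(g_t)\le2e^{-\gamma t/(4A)}H_0+\delta.
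\]
If \(\gamma t<2\), the same bound follows from \(\Ent(g_t)\le H_0\). As
\[
 4A\le30000\bigl[d+\log M+\log(1/\delta)+\gamma^2/m\bigr],
\]
this proves~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cold}]
We use the parameter choices of~\cite{LuLuoEntropy}. From \(m|x|^2/2\le U(x)\le L|x|^2/2\) we get \(g_0\le M:=\kappa^{d/2}\), and so \(\Ent(g_0)\le\log M\). Set
\[
 \ell=d+\log M+\log(2/\delta),\qquad\gamma=\sqrt{m\ell},\qquad
 t_*=\frac2c\sqrt{\frac\ell m}\,\log\frac{4(1+\log M)}\delta.
\]
Then \(t_*\) has the stated size, and Theorem~\ref{thm:main} with error \(\delta/2\) gives \(\Ent(g_{t_*})\le\delta\).

By~\cite[Proposition~9]{LuLuoThinning}, windowed thinning from this initial law with window length \((Ld)^{-1/2}\) uses at most \(5\sqrt{Ld}\,t\) gradient queries in expectation on \([0,t]\), provided \(t\ge\max\{L^{-1/2},\gamma/(4L)\}\). This condition holds for \(t_*\), since \(t_*\ge\sqrt{\ell/m}=\gamma/m\).
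\end{proof}

\begin{thebibliography}{99}

\bibitem{ADNR}
C.~Andrieu, A.~Durmus, N.~N\"usken, and J.~Roussel,
\emph{Hypocoercivity of piecewise deterministic Markov process-Monte Carlo},
Ann. Appl. Probab. \textbf{31} (2021).

\bibitem{AndrieuLivingstone}
C.~Andrieu and S.~Livingstone,
\emph{Peskun--Tierney ordering for Markovian Monte Carlo: beyond the reversible scenario},
Ann. Statist. \textbf{49} (2021).

\bibitem{BVD}
A.~Bouchard-C\^ot\'e, S.~J. Vollmer, and A.~Doucet,
\emph{The bouncy particle sampler: a nonreversible rejection-free Markov chain Monte Carlo method},
J. Amer. Statist. Assoc. \textbf{113} (2018).

\bibitem{BouRabee}
N.~Bou-Rabee,
\emph{Breaking resonance: square-root acceleration for Metropolis-adjusted randomized Hamiltonian Monte Carlo},
arXiv:2611.32322 (2026).

\bibitem{Brenier}
Y.~Brenier,
\emph{Polar factorization and monotone rearrangement of vector-valued functions},
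Comm. Pure Appl. Math. \textbf{44} (1991).

\bibitem{Cordero}
D.~Cordero-Erausquin,
\emph{Some applications of mass transport to Gaussian-type inequalities},
Arch. Ration. Mech. Anal. \textbf{161} (2002).

\bibitem{LiLu}
B.~Li and J.~Lu,
\emph{Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics},
arXiv:2605.25083 (2026).

\bibitem{LiLuHWI}
B.~Li and J.~Lu,
\emph{Space-time HWI inequalities and the Wasserstein current for kinetic equations},
arXiv:2611.04831 (2026).

\bibitem{Lu}
J.~Lu,
\emph{A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics},
arXiv:2605.01933 (2026).

\bibitem{LuLuoThinning}
J.~Lu and Y.~Luo,
\emph{Windowed thinning and query complexity for the bouncy particle and Zigzag samplers},
arXiv:2607.28413 (2026).

\bibitem{LuLuoEntropy}
J.~Lu and Y.~Luo,
\emph{Entropy hypocoercivity and query complexity for the bouncy particle sampler},
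arXiv:2610.25354 (2026).

\bibitem{LuLuoRenyi}
J.~Lu and Y.~Luo,
\emph{R\'enyi mixing bounds for kinetic samplers via \(L^2\) hypocoercivity},
arXiv:2611.03921 (2026).

\bibitem{LuWang}
J.~Lu and L.~Wang,
\emph{On explicit \(L^2\)-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms},
Ann. Appl. Probab. \textbf{32} (2022).

\bibitem{McCann}
R.~J. McCann,
\emph{A convexity principle for interacting gases},
Adv. Math. \textbf{128} (1997).

\bibitem{Miclo}
L.~Miclo,
\emph{Remarques sur l'hypercontractivit\'e et l'\'evolution de l'entropie pour des cha\^{\i}nes de Markov finies},
S\'eminaire de Probabilit\'es XXXI, Lecture Notes in Math., vol.~1655, Springer, 1997.

\bibitem{MSWW}
S.~Mitra, V.~Srinivasan, X.~Wang, and A.~Wibisono,
\emph{Accelerated mixing time of randomized Hamiltonian Monte Carlo},
arXiv:2607.12902 (2026).

\bibitem{MonmarcheWang}
P.~Monmarch\'e and L.~Wang,
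\emph{On the entropic convergence for piecewise deterministic samplers: speedup and obstruction},
arXiv:2606.26086 (2026).

\bibitem{OttoVillani}
F.~Otto and C.~Villani,
\emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality},
J. Funct. Anal. \textbf{173} (2000).

\bibitem{PetersDeWith}
E.~A. J.~F. Peters and G.~de With,
\emph{Rejection-free Monte Carlo sampling for general potentials},
Phys. Rev. E \textbf{85} (2012).

\bibitem{Serre}
D.~Serre,
\emph{Divergence-free positive symmetric tensors and fluid dynamics},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{35} (2018).

\end{thebibliography}
\end{document}
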